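\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\CO{{\mathcal O}}
\def\CN{{\mathcal N}}
\def\CP{{\mathcal P}}
\def\CB{{\mathcal B}}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\tX{\tilde X}
\def\hot{\mathbin{\hat\otimes}}
\def\db{\bar\partial}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\gr{\operatorname{gr}}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\pagestyle{myheadings}\markright{HIGHER ORDER INVARIANTS}

\title{Higher order invariants on smooth\\ and complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We determine which higher order invariants on a smooth or complex manifold are combinations of iterated integrals.
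The theorem of Deitmar and Horozov holds, on smooth and on Stein manifolds, precisely when the first Betti number is finite.
All invariants are obtained without any finiteness condition once the integrands are allowed to be forms on powers of the manifold.
On a compact K\"ahler manifold, and with logarithmic growth on the complement of a normal crossing divisor, we compute all holomorphic higher order invariant functions.
They are iterated integrals of holomorphic forms if and only if a certain cup product is injective.

\tableofcontents

\section*{Introduction}

A function on the universal covering of a manifold $X$ is a higher order invariant if a power of the augmentation ideal of $\pi_1(X)$ annihilates it.
The notion comes from modular forms, where iterated integrals supply the basic examples \cite{DSr,Sre}.
Deitmar and Horozov \cite[Theorem 3.2]{DH} state that the smooth invariants of a given order form a free $C^\infty(X)$-module, generated by homotopy invariant iterated integrals.
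Two problems remain.
Their proof interchanges a tensor product with a $\Hom$, which requires the first Betti number $b_1(X)$ to be finite.
Moreover, as they point out, the holomorphic analogue is false in general, and they do not determine when it holds.
We treat both problems, for sections of arbitrary vector bundles.

Extensions of function algebras by iterated integrals go back to Chen \cite{Ch2}.
The closest holomorphic result is that of Enriquez and Zerbini \cite{EZ}, who prove generation and freeness for functions of moderate growth on affine curves.
Related results for complements of hyperplane arrangements are in \cite{Bro,Tos}, and dimension formulae for modular curves are in \cite{DO,DSi}.
Hain \cite{Ha1} characterized the unipotent representations that come from logarithmic connections on trivial bundles.
It is also known that integrals involving antiholomorphic forms can be holomorphic: see \cite[Proposition 4.3]{Ha2} for length two, and the higher Albanese maps of Hain and Zucker \cite{HZ}.

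Section 1 contains notation.
In Section 2 we describe the module generated by iterated integrals on an arbitrary smooth or complex manifold, and show that it is always free.
In Section 3 we prove that all higher order invariants are iterated integrals with kernels on the powers $X^r$.
This holds on every smooth manifold and on every complex manifold with $H^1(X,\CO)=0$.
Section 4 shows that kernels are needed.
If $b_1(X)$ is infinite, then both assertions of \cite{DH} fail: ordinary iterated integrals do not generate, and the module is not even projective.
In Section 5 we add boundary conditions and extend the generation and freeness theorem of \cite{EZ} to affine varieties of any dimension.

Section 6 treats $X=Y\smallsetminus D$, with $Y$ compact K\"ahler and $D$ a possibly empty normal crossing divisor.
We compute the algebra of holomorphic higher order invariants of logarithmic growth, and show that the invariants with values in any vector bundle form a free module over it.
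The algebra is generated by iterated integrals of logarithmic forms if and only if
$$
H^1(Y,\CO)\otimes H^0(Y,\Om^1(\log D))\ \longrightarrow\ H^1(Y,\Om^1(\log D))
$$
is injective, and this is decided by the invariants of order three.
On general complex manifolds we have only the less explicit criterion of Section 2.
We show by examples that without the K\"ahler hypothesis no fixed order decides the question.

\section{Generalities on iterated integrals}

We treat two cases at once.
In the \emph{smooth case}, $X$ is a smooth manifold, $\CO$ is the sheaf of complex valued smooth functions, and $\Om$ is the complexified cotangent bundle.
In the \emph{holomorphic case}, $X$ is a complex manifold and $\CO$ and $\Om$ are the holomorphic counterparts.
The word \emph{regular} means smooth or holomorphic accordingly.
Manifolds are connected, second countable and of positive dimension.
The condition $H^1(X,\CO)=0$ is automatic in the smooth case, and it holds for Stein manifolds.

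Let $\pi:\tX\to X$ be the universal covering, with both base points denoted by $x_0$.
Paths are piecewise smooth, and $pq$ means $p$ followed by $q$.
By a \emph{path to} $x\in\tX$ we mean the projection of a path from $x_0$ to $x$.
The countable group $\Ga=\pi_1(X,x_0)$ acts on $\tX$ so that the loop $\ga$ is a path to $\ga x_0$.
Let $A=\C\Ga$, with augmentation ideal $J$.

For a regular vector bundle $E$ on $X$, let $E(X)$ and $E(\tX)$ be the spaces of regular sections of $E$ and $\pi^*E$.
The rule $(\ph|\ga)(x)=\ph(\ga x)$ makes $E(\tX)$ a right $A$-module.
We put
$$
U_s(E)=\{\ph\in E(\tX):\ph|J^{s+1}=0\},\qquad U_s=U_s(\CO).
$$
These are the \emph{invariants of order at most $s+1$}, written $H^0_{s+1}$ in \cite{DH}.
We call $\ph$ \emph{$\Ga$-finite} if $\ph|A$ has finite dimension.

The \emph{symbol} of $\ph\in U_s(E)$ is the map
$$
\sigma_s(\ph):J^s/J^{s+1}\to E(X),\qquad a\mapsto\ph|a.
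$$
It vanishes if and only if $\ph\in U_{s-1}(E)$, where $U_{-1}=0$.
Likewise, a function on $\Ga$ whose linear extension kills $J^{s+1}$ has a symbol, its restriction to $J^s$.
We have $J/J^2=H_1(X,\C)$, and $(J/J^2)^{\otimes s}$ surjects onto $J^s/J^{s+1}$.
So symbols are multilinear forms on $H_1(X,\C)$, and $A/J^{s+1}$ has finite dimension if $b_1(X)<\infty$.
The identity
$$
(f\ph)|(\ga-1)=f|(\ga-1)\cdot\ph+f\cdot\ph|(\ga-1)+f|(\ga-1)\cdot\ph|(\ga-1)
$$
shows that $U_p\cdot U_q(E)\subset U_{p+q}(E)$, and that the symbol of a product is the shuffle product of the symbols.

For $\om_1,\dots,\om_r\in\Om(X)$ put
$$
\int_p\om_1\cdots\om_r=\int_{0\le t_1\le\dots\le t_r\le1}\om_1(\dot p(t_1))\cdots\om_r(\dot p(t_r))\,dt_1\cdots dt_r,
$$
with value $1$ for $r=0$.
Consider the linear combinations of such integrals with $r\le s$ which are homotopy invariant on paths starting at $x_0$.
They are functions on $\tX$, and we denote the space they form by $B_s$.
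Put $B=\bigcup_sB_s$.
Let $K_s\subset B_s$ be the subspace of functions vanishing on $\Ga x_0$, that is, the kernel of restriction to loops.

If $\CN$ is a nilpotent algebra and $\theta\in\Om(X)\otimes\CN$, then the \emph{transport}
$$
Z_p=\sum_{r\ge0}\int_p\theta^r\ \in\ 1+\CN
$$
solves $dZ=Z\theta$ along $p$.
Hence $Z_{pq}=Z_pZ_q$ and $Z_{p^{-1}}=Z_p^{-1}$, see \cite{Ch1}.
Any finite family of iterated integrals has the form $p\mapsto c_i(Z_p)$, with linear forms $c_i$ on $\C\oplus\CN$.
For this, let $V$ be the span of the forms involved, let $\C\oplus\CN$ be a truncated tensor algebra on $V^*$, and let $\theta\in V\otimes V^*$ be the canonical element.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm (a)]
\item For loops $\al_1,\dots,\al_s$ at $x_0$, a path $p$ starting at $x_0$, and $r\le s$,
$$
\int_{(\al_1-1)\cdots(\al_s-1)p}\om_1\cdots\om_r=
\begin{cases}\prod_i\int_{\al_i}\om_i&r=s,\\ 0&r<s.\end{cases}
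$$
\item The elements of $B_s$ lie in $U_s$, are $\Ga$-finite, and have symbols with values in $\C$.
\end{enumerate}
\end{lemma}

\prf
Part (a) follows from $Z_\al-1\equiv\int_\al\theta$ modulo $\CN^2$.
To see that $f\in B_s$ is regular, compute it along a fixed path followed by a line segment in a chart.
If $f(x)=c(Z_p)$, then $f(\ga x)=c(Z_\ga Z_p)$, so the translates of $f$ span a space of finite dimension.
The rest follows from (a).
\qed

\section{The module generated by iterated integrals}

By an \emph{ideal} we mean a two-sided ideal $I$ of $A$ with $J^{s+1}\subset I\subset J$ for some $s$.
A \emph{frame} for $I$ is a regular map
$$
T:\tX\to1+J/I\qquad\text{with}\qquad T(\ga x)=\ga T(x),\quad T(x_0)=1.
$$
If $A/I$ has infinite dimension, we require that $T$ locally takes values in a subspace of finite dimension.
Thus a frame is a regular trivialization of the flat principal bundle with group $1+J/I$.
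The last condition can always be arranged by multiplying on the right by $T(x_0)^{-1}$.

\begin{lemma}\label{frame}
Let $T$ be a frame for $I$.
Then $\theta=T^{-1}dT$ descends to $X$, and $T(x)=\sum_r\int_p\theta^r$ for every path $p$ to $x$.
The formula $\ph_\la(x)=\la(T(x))(\pi x)$ defines an isomorphism of $\CO(X)$-modules
$$
\Hom_\C(A/I,E(X))\ \cong\ \{\ph\in E(\tX):\ph|I=0\}.
$$
\end{lemma}

\prf
The first assertion follows from equivariance and from $dT=T\theta$.
We have $(\ph_\la|a)(x)=\la(aT(x))(\pi x)$.
So $I$ kills $\ph_\la$, and $\ph_\la$ determines $\la$.
Conversely let $\ph|I=0$, and put $\Phi_x(a)=(\ph|a)(x)$.
Then $\Phi_{\ga x}(a)=\Phi_x(a\ga)$.
Hence $\la(a)(x)=\Phi_x(aT(x)^{-1})$ is $\Ga$-invariant in $x$, and $\ph=\ph_\la$.
\qed

We shall use the following standard fact.
\begin{itemize}
\item[$(*)$] Let $\mathcal R$ be a sheaf of commutative $\C$-algebras with $H^1(\mathcal R)=0$, and let $\CN$ be a nilpotent algebra of finite dimension.
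Then every torsor under $1+\mathcal R\otimes\CN$ has a global section.
\end{itemize}
Indeed, the subgroups $1+\mathcal R\otimes\CN^k$ form a central series whose quotients are finite sums of copies of $\mathcal R$.

\begin{lemma}\label{exist}
In the smooth case every ideal has a frame.
If $H^1(X,\CO)=0$, every ideal of finite codimension has a frame.
\end{lemma}

\prf
In the smooth case take a smooth function $u$ on $\tX$ such that the sum $\sum_\ga u(\ga^{-1}x)$ is locally finite and equal to $1$.
Put $T(x)=\sum_\ga u(\ga^{-1}x)\ga$ and normalize.
The second assertion is $(*)$ for $\mathcal R=\CO$.
\qed

\begin{theorem}\label{span}
Let $X$ be any smooth or complex manifold and $E$ a regular vector bundle.
\begin{enumerate}[\rm (a)]
\item For $\ph\in U_s(E)$ the following are equivalent:
{\rm(i)} $\ph\in B_s\cdot E(X)$;
{\rm(ii)} $\ph\in B\cdot E(X)$;
{\rm(iii)} $\ph$ is killed by an ideal of finite codimension which has a frame.
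\item There is a complement $\CB\cong B_s/K_s$ of $K_s$ in $B_s$, independent of $E$, such that multiplication is an isomorphism
$\CB\otimes E(X)\to B_s\cdot E(X)$.
In particular $B_s\cdot\CO(X)$ is a free $\CO(X)$-module.
\item If $H^1(X,\CO)=0$, then $B_s\cdot E(X)$ is the set of $\Ga$-finite elements of $U_s(E)$.
\end{enumerate}
\end{theorem}

The choice of a complement is necessary, since multiplication does not vanish on $K_s\otimes E(X)$.

\medskip
\prf
(a) Assume (iii) for $I$.
Then $I+J^{s+1}$ also kills $\ph$ and has a frame, whose coordinates lie in $B_s$.
So Lemma \ref{frame} gives (i).
Clearly (i) implies (ii).

Assume (ii), say $\ph=\sum_if_ie_i$ with $f_i\in B$ and $e_i\in E(X)$.
Let $I$ be the annihilator of the module $\C+\sum_if_i|A$.
By Lemma \ref{basic} it is an ideal of finite codimension, and it kills $\ph$.
We construct a frame for it.

Write $f_i(x)=c_i(Z_p)$ with $Z_p$ in a truncated tensor algebra $\C\oplus\CN$.
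For $y\in X$, let $\CP_y$ be the span of the $Z_p$ for all paths $p$ from $x_0$ to $y$.
Then $\CP=\CP_{x_0}$ is a subalgebra, and $\CP_y=\CP Z_p$ for each such $p$.
Suppose $\sum_jn_jZ_{\al_j}=0$ for some loops $\al_j$.
Then $\sum_jn_j=0$, and
$$
\sum_jn_jf_i(\ga\al_jx)=c_i\Big(Z_\ga\sum_jn_jZ_{\al_j}\,Z_p\Big)=0
$$
for all $\ga$ and $x$.
Hence $Z_\al\mapsto[\al]$ defines a homomorphism $h:\CP\to A/I$ of augmented algebras.

Multiplication by $Z_p$ does not change the component of lowest degree of an element.
So the graded space $\gr\CP_y$ spanned by these components equals $\gr\CP$ for every $y$.
Let $\mathcal M\subset\CN$ be a graded complement of $\gr\CP$.
Then $\C\oplus\CN=\CP_y\oplus\mathcal M$ for all $y$.
Let $e(y)\in\CP_y\cap(1+\CN)$ be the component of $1$ in this decomposition.
It is regular in $y$, because $Z_p$ can locally be chosen regular in $y$.
For a path $p$ to $x$, the element $e(\pi x)Z_p^{-1}$ lies in the group $\CP\cap(1+\CN)$.
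Put
$$
T(x)=h\big(Z_p\,e(\pi x)^{-1}\big).
$$
Replacing $p$ by $\al p$ multiplies the right side on the left by $[\al]$.
So $T$ is well defined and equivariant, and it is a frame.

(b) For $r\le s$ choose a subspace $\CB_r\subset B_r$ which $\sigma_r$ maps bijectively onto $\sigma_r(B_r)$, and let $\CB=\CB_0\oplus\dots\oplus\CB_s$.
The natural map
$$
\sigma_r(B_r)\otimes E(X)\to\Hom(J^r/J^{r+1},E(X))
$$
is injective, so multiplication is injective on $\CB\otimes E(X)$.
By (a), an element of $B_s\cdot E(X)$ which lies in $U_r(E)$ lies in $B_r\cdot E(X)$, so its symbol is in $\sigma_r(B_r)\otimes E(X)$.
Descending induction on $r$ gives surjectivity.

A constant symbol can be read off on $\Ga x_0$, so $\CB\cap K_s=0$.
Any $f\in B_s$ can be written as $\sum g_jf_j$ with $g_j\in\CO(X)$ and $f_j\in\CB$.
Then $f-\sum g_j(x_0)f_j\in K_s$, so $B_s=\CB\oplus K_s$.

(c) If $\ph\in U_s(E)$ is $\Ga$-finite and nonzero, the annihilator of $\ph|A$ is an ideal of finite codimension.
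Apply (a) and Lemma \ref{exist}.
The converse follows from Lemma \ref{basic}.
\qed

\section{Iterated integrals with kernels}

In this section $W$ denotes a nuclear Fr\'echet space.
Spaces of regular sections are of this type.
We use the following facts \cite{Gro,Tre}.
The completed tensor product $E(X)\hot W$ is the space of $W$-valued regular sections, and $E_1(X_1)\hot E_2(X_2)$ is the space of regular sections of $E_1\boxtimes E_2$ on $X_1\times X_2$.
On nuclear Fr\'echet spaces, the functor $\hot\,W$ preserves countable products, kernels of continuous linear maps, and surjections.

A \emph{kernel} of length $r$ with values in $W$ is an element $\kappa\in\Om(X)^{\hot r}\hot W$.
Thus it is a $W$-valued regular section of $\Om\boxtimes\dots\boxtimes\Om$ on $X^r$.
We put
$$
\int_p\kappa=\int_{0\le t_1\le\dots\le t_r\le1}\kappa(\dot p(t_1),\dots,\dot p(t_r))\,dt_1\cdots dt_r.
$$
Such integrands are familiar from the cosimplicial model of the path space, see \cite{Ha2} and Beilinson's theorem in \cite[\S3]{DG}.
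Let $\hat B_s(W)$ be the space of maps $F:\tX\to W$ for which there are kernels $\kappa_r$ of length $r\le s$ with $F(x)=\sum_r\int_p\kappa_r$ for every $x$ and every path $p$ to $x$.
Put $\hat B_s=\hat B_s(\C)$, and let $\hat K_s\subset\hat B_s$ consist of the functions vanishing on $\Ga x_0$.

\begin{theorem}\label{main}
Let $X$ be a smooth manifold, or a complex manifold with $H^1(X,\CO)=0$.
Let $E$ be a regular vector bundle and $s\ge0$.
\begin{enumerate}[\rm (a)]
\item One has $\hat B_s=\{f\in\CO(\tX):f|J^s\subset\C\}$.
In particular $\hat B_s\subset U_s\subset\hat B_{s+1}$.
\item Multiplication extends to a surjection $\hat B_s\hot E(X)\to U_s(E)$.
\item The symbol and the restriction to loops give isomorphisms
$$
U_s(E)/U_{s-1}(E)\cong\Hom(J^s/J^{s+1},E(X)),\qquad
\hat B_s/\hat K_s\cong(A/J^{s+1})^*.
$$
\item In the smooth case there is an isomorphism of $C^\infty(X)$-modules
$$
(\hat B_s/\hat K_s)\hot E(X)=\Hom(A/J^{s+1},E(X))\ \cong\ U_s(E).
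$$
\end{enumerate}
\end{theorem}

\prf
We begin by prescribing symbols.
The use of $H^1$ for this purpose is as in \cite{Dei,DH}.

\begin{lemma}\label{symb}
For every linear map $\sigma:J^s/J^{s+1}\to W$ there is $F\in\CO(\tX)\hot W$ such that $F|a$ is the constant $\sigma(a)$ for all $a\in J^s$.
\end{lemma}

\prf
The group $H^1(\Ga,\CO(\tX))$ embeds into $H^1(X,\CO)$ by the Cartan--Leray spectral sequence, so it vanishes.
The cochain spaces $C^k=\CO(\tX)^{\Ga^k}$ are nuclear Fr\'echet spaces, and $C^0$ surjects onto the kernel of $C^1\to C^2$.
This remains true after applying $\hot\,W$.
Hence $H^1(\Ga,V)=0$ for $V=\CO(\tX)\hot W$.
Since $\Ext$ turns direct sums in the first variable into products, $\Ext^1_A(M,V)=0$ for every trivial module $M$.
It follows that $\Ext_A^1(A/J^s,V)=0$.
So the $A$-linear map $J^s\to W\subset V$ given by $\sigma$ extends to $A$.
Let $F$ be the image of $1$.
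\qed

We now prove the following two statements for all $W$ and $E$, by a joint induction on $s$.
\begin{itemize}
\item[$({\rm A}_s)$] $\hat B_s(W)=\{F\in\CO(\tX)\hot W:F|J^s\subset W\}$.
\item[$({\rm B}_s)$] If $\ph\in E(\tX)\hot W$ and $\ph|J^{s+1}=0$, then $\ph(x)=F(x)(\pi x)$ for some $F\in\hat B_s(E(X)\hot W)$.
\end{itemize}
Both are clear for $s=0$.

An element $F\in\hat B_s(W)$ is regular, by the argument of Lemma \ref{basic}.
For a fixed path, $\int_p\kappa$ is continuous in $\kappa$, and the algebraic tensor product is dense in the space of kernels.
So Lemma \ref{basic}(a) shows that $F|(\ga_1-1)\cdots(\ga_s-1)$ is constant.
This is one inclusion of $({\rm A}_s)$.

Conversely let $F|J^s\subset W$.
Then $dF\in\Om(\tX)\hot W$ is killed by $J^s$.
By $({\rm B}_{s-1})$ we have $dF(x)=G(x)(\pi x)$, where $G=\sum_{r<s}\int\kappa_r$ and $\kappa_r$ has values in $\Om(X)\hot W$.
We may regard $\kappa_r$ as a $W$-valued kernel $\kappa_r'$ of length $r+1$.
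Integrating $dF$ along any path $p$ to $x$ gives
$$
F(x)=F(x_0)+\sum_{r<s}\int_p\kappa_r'.
$$
This proves $({\rm A}_s)$.

Now let $\ph$ be as in $({\rm B}_s)$.
Its symbol has values in $W'=E(X)\hot W$.
Lemma \ref{symb} gives a $W'$-valued function $F$ having this symbol as its constant symbol, and $F\in\hat B_s(W')$ by $({\rm A}_s)$.
The section $\ph'(x)=F(x)(\pi x)$ is regular and satisfies $\ph'|a=\ph|a$ for $a\in J^s$.
Applying $({\rm B}_{s-1})$ to $\ph-\ph'$ gives $({\rm B}_s)$.

Part (a) is $({\rm A}_s)$ for $W=\C$.
It exhibits $\hat B_s$ as the kernel of the map $f\mapsto(d(f|a))_a$, where $a$ runs through a countable basis of $J^s$.
So $\hat B_s\hot W=\hat B_s(W)$, and (b) is $({\rm B}_s)$.
The construction of $\ph'$ shows that every symbol occurs, which gives the first isomorphism in (c).
For the second, let $c\in(A/J^{s+1})^*$ and choose $f\in\hat B_s$ with the same symbol.
The function $\ga\mapsto c(\ga)-f(\ga x_0)$ kills $J^s$, and we conclude by induction.
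Finally, $(A/J^{s+1})^*$ is a countable product of copies of $\C$, so (d) follows from (c) and Lemmas \ref{frame} and \ref{exist}.
\qed

Part (d) has no analogue for holomorphic Fr\'echet modules when $s\ge1$ and $b_1(X)=\infty$.
The space $U_s$ then has a continuous norm, whereas an infinite product has none.

The theorem also gives information on an arbitrary complex manifold.
If $f$ is a holomorphic higher order invariant, apply the smooth case of (b) to $df$, with $E$ the bundle of $(1,0)$-forms, and integrate.
So $f$ is a homotopy invariant iterated integral of smooth kernels which have type $(1,0)$ in the last variable.
Conversely, any such integral has a differential of type $(1,0)$, and hence is a holomorphic higher order invariant.

\section{The first Betti number}

\begin{theorem}\label{betti}
Assume $H^1(X,\CO)=0$ and $\CO(X)\ne\C$, as is true for smooth manifolds and for Stein manifolds.
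For any $s\ge1$ the following are equivalent.
\begin{enumerate}[\rm (a)]
\item $b_1(X)<\infty$.
\item $U_s=B_s\cdot\CO(X)$.
\item $U_s\subset B\cdot\CO(X)$.
\item $U_s$ is a free $\CO(X)$-module.
\item $U_s$ is a projective $\CO(X)$-module.
\end{enumerate}
If they hold, the rank of $U_s$ is $\dim A/J^{s+1}$.
\end{theorem}

\prf
Under (a), Lemmas \ref{frame} and \ref{exist} for $I=J^{s+1}$ give (b), (d) and the rank.
Clearly (b) implies (c), and (d) implies (e).

Assume $b_1(X)=\infty$.
The powers of a nonconstant function are linearly independent, so $\CO(X)$ has infinite dimension.
By Theorem \ref{main}(c) there is $f\in U_1$ whose symbol has infinite rank.
It is not $\Ga$-finite, so (c) fails.

To refute (e) we adapt an argument of Chase \cite{Cha}.
Choose $g\in\CO(X)$ and $y\in X$ with $g(y)=0$ and $dg(y)\ne0$.
Suppose $U_s$ is projective.
Then there are $u_i\in U_s$ and $\CO(X)$-linear maps $\la_i:U_s\to\CO(X)$ such that $f=\sum_i\la_i(f)u_i$ for every $f$, with only finitely many $\la_i(f)$ nonzero.

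By Theorem \ref{main}(c), the restrictions of elements of $U_s$ to the fibre $\pi^{-1}(y)$ form a space of infinite dimension.
So there are infinitely many $i$ such that $\la_i(f)(y)\ne0$ for some $f$.
We can therefore choose inductively $f_k\in U_s$ and distinct indices $i_k$ with
$$
\la_{i_k}(f_k)(y)\ne0,\qquad\la_{i_k}(f_n)=0\quad(n<k).
$$
The space $U_s$ is closed in $\CO(\tX)$, hence Fr\'echet.
Let $\|\cdot\|_n$ be an increasing sequence of seminorms defining its topology.
Choose $\eps_n>0$ with $\|\eps_ng^jf_n\|_n\le2^{-n}$ for $0\le j\le n$.
Then all the series $h_k=\sum_{n\ge k}\eps_ng^{n-k}f_n$ converge in $U_s$, and
$$
h_0=\sum_{n<k}\eps_ng^nf_n+g^k(\eps_kf_k+gh_{k+1}).
$$
Thus $\la_{i_k}(h_0)$ is $g^k$ times a function which does not vanish at $y$.
So $\la_{i_k}(h_0)\ne0$ for every $k$, a contradiction.
\qed

Hence Theorem 3.2 of \cite{DH} requires the hypothesis $b_1(X)<\infty$.
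For an explicit counterexample take $X=\C\smallsetminus\{1,2,3,\dots\}$, $x_0=0$ and
$$
f(z)=\sum_{n\ge1}(z/n)^n\log(1-z/n),
$$
with the branches that vanish at $x_0$.
On a compact subset of $\tX$ almost all branches are principal, so the series converges locally uniformly.
A loop around $n$ adds $2\pi i(z/n)^n$ to $f$.
So $f$ lies in $U_1$ and is not $\Ga$-finite.

Nor can kernels be replaced by limits of elements of $B\cdot\CO(X)$.
Let $\Ga$ be the group of triples $(a,b,c)$, where $a,b$ are finitely supported integer sequences and $c\in\Z$, with product $(a+a',b+b',c+c'+a\cdot b')$.
Like every countable group, it is the fundamental group of a smooth manifold.
The function $c$ kills $J^3$, so some $f\in\hat B_2$ restricts to $c$ on $\Ga x_0$.
Thus $f(\zeta x_0)\ne f(x_0)$ for $\zeta=(0,0,1)$.
In a unipotent representation of finite dimension, the logarithms of the standard generators satisfy $[\xi_i,\eta_j]=\delta_{ij}\log\zeta$.
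The $\xi_i$ are linearly dependent, so $\log\zeta=0$.
Hence $\zeta$ fixes every element of $B\cdot\CO(X)$, and $f$ is not even a pointwise limit of such elements.

\section{Boundary conditions}

The parabolic restrictions of \cite[Section 4]{DH} are covered by Section 2.
Given a conjugation-invariant set $P\subset\Ga$, let $I$ be generated by $J^{s+1}$ and the elements $\ga-1$ with $\ga\in P$.
Lemmas \ref{frame} and \ref{exist} identify the restricted invariants with $\Hom(A/I,E(X))$.
This holds always in the smooth case, and in the holomorphic case if $H^1(X,\CO)=0$ and $\dim A/I<\infty$.

We turn to growth conditions.
Let $Y$ be a compact complex manifold, $D$ a possibly empty normal crossing divisor, and $X=Y\smallsetminus D$.
Then $\Ga$ is finitely generated.
Let $E$ be a holomorphic vector bundle on $Y$, and write $\Om_D=\Om^1_Y(\log D)$.

A section $\ph\in E(\tX)$ is \emph{logarithmic} if, on every small polydisc $\Delta$ in which $D=\{z_1\cdots z_k=0\}$, each branch of $\ph$ is a polynomial in $\log z_1,\dots,\log z_k$ with coefficients in $E(\Delta)$.
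It is \emph{moderate} if the same holds with coefficients that may have poles along $D$.
For unipotent monodromy the latter is the usual condition of moderate growth \cite{De1}.
The same definitions apply over open subsets of $Y$.

Both conditions are stable under translations and products.
The differential of a logarithmic function is a logarithmic section of $\Om_D$, and that of a moderate function is moderate.
An invariant section extends holomorphically across $D$ if it is logarithmic, and meromorphically if it is moderate.

\begin{lemma}\label{local}
Over a small polydisc $\Delta\subset Y$ there is a logarithmic $\Ga$-equivariant map $T_\Delta:\pi^{-1}(\Delta\smallsetminus D)\to1+J/J^{s+1}$.
For two such maps, $T_\Delta^{-1}T_{\Delta'}$ is a holomorphic map on $\Delta\cap\Delta'$.
\end{lemma}

\prf
This is Deligne's canonical extension \cite{De1}.
Fix a component of $\pi^{-1}(\Delta\smallsetminus D)$.
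Its stabilizer is generated by the commuting local monodromies $\ga_1,\dots,\ga_k$.
On this component put
$$
T_\Delta=\exp\Big(\sum_j\frac{\log z_j}{2\pi i}\log\ga_j\Big),
$$
and extend by equivariance.
The map $T_\Delta^{-1}T_{\Delta'}$ is logarithmic and invariant.
\qed

\begin{theorem}
Let $X$ be a smooth affine variety, with a projective compactification $Y$ as above.
The moderate elements of $U_s$ form a free module of rank $\dim A/J^{s+1}$ over the coordinate ring $\C[X]$.
It has a basis of homotopy invariant iterated integrals of algebraic $1$-forms, of length at most $s$.
\end{theorem}

For curves this is contained in \cite[Theorems A and C]{EZ}.

\medskip
\prf
By Lemma \ref{local}, the moderate equivariant maps form a torsor on $Y$ under $1+\CO_Y(*D)\otimes J/J^{s+1}$.
By GAGA, $H^1(Y,\CO_Y(*D))$ is the Zariski cohomology of the structure sheaf of $X$, which vanishes.
So $(*)$ gives a moderate frame $T$.
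In Lemma \ref{frame}, the form $\theta$ is then invariant and moderate, hence algebraic.
The same is true of the functions $\la(a)$ when $\ph$ is moderate.
So the coordinates of $T$ are a basis.
\qed

\section{K\"ahler manifolds}

We keep the notation of Section 5 and assume that $Y$ is K\"ahler.
Let $L_s(E)$ be the space of logarithmic elements of $U_s(E)$, and put $L(E)=\bigcup_sL_s(E)$, $L_s=L_s(\CO)$ and $L=L(\CO)$.
For $D=\emptyset$ these are all holomorphic higher order invariants.
Symbols of elements of $L_s(E)$ have values in $E(Y)$.

Let $H=H^1(X,\C)$, let $H'=\Om_D(Y)$, and let $H''\cong H^1(Y,\CO)$ be the space of antiholomorphic $1$-forms on $Y$.
Consider the multiplication map
$$
\mu_E:H''\otimes E(Y)\to H^1(Y,E).
$$
We need two consequences of Deligne's mixed Hodge theory \cite{De2}, \cite[Chapters 3 and 4]{PS}.
First, the forms in $H'$ and $H''$ are closed, and $H=H'\oplus H''$.
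Second,
\begin{equation}\label{cup}
\ker\mu_{\Om_D}=\ker\big(\cup:H''\otimes H'\to H^2(X,\C)\big).
\end{equation}
Indeed, Deligne's bigrading $I^{p,q}$ is compatible with cup products, and $H''=I^{0,1}$, $H'=I^{1,0}\oplus I^{1,1}$.
So the cup product in \eqref{cup} lands in $\bigoplus_qI^{1,q}$.
This space maps isomorphically onto $\gr^1_FH^2(X,\C)=H^1(Y,\Om_D)$, and the induced map is $\mu_{\Om_D}$.

Put $Q_s=(J^s/J^{s+1})^*\subset H^{\otimes s}$, and
$$
Q_s'=Q_s\cap\big(H^{\otimes(s-1)}\otimes H'\big),\qquad Q_s''=Q_s\cap(H'')^{\otimes s},\qquad Q_0'=\C.
$$
The space $Q_2$ is the kernel of the cup product on $H\otimes H$.
Indeed, $\sum\xi_i\otimes\eta_i$ lies in $Q_2$ if and only if the cocycle $\sum\xi_i(\ga)\eta_i(\delta)$ is a coboundary, and $H^2(\Ga,\C)$ embeds into $H^2(X,\C)$.

Let $M(E)$ consist of those $\psi\in L(E)$ such that, for every $x\in\tX$, the coordinates of $\ga\mapsto\psi(\ga x)$ are homotopy invariant iterated integrals of forms in $H''$.
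Put $M_s(E)=M(E)\cap L_s(E)$.
By Lemma \ref{basic}(a), the symbol of such an integral is its tensor of highest length.
So the symbols of $M_s(E)$ lie in $Q_s''\otimes E(Y)$.

\begin{theorem}\label{kahler}
\begin{enumerate}[\rm (a)]
\item The symbol is an isomorphism $L_s/L_{s-1}\cong Q_s'$.
\item Multiplication is an isomorphism $L\otimes M(E)\to L(E)$, and $L_s(E)=\sum_{p+q=s}L_p\cdot M_q(E)$.
In particular $L(E)$ is a free $L$-module.
\item One has
$$
\sum_{s\ge0}\dim(L_s/L_{s-1})\,t^s=\frac{\sum_{s\ge0}\dim(Q_s)\,t^s}{\sum_{s\ge0}\dim(Q_s'')\,t^s}.
$$
\end{enumerate}
\end{theorem}

\prf
Fix $s\ge1$ and compute in $A/J^{s+1}$.
A holomorphic frame need not exist, and the following map takes its place.
The normal form used to construct it is known from the theory of unipotent bundles, see \cite{Sim,Lek}.

\begin{lemma}\label{twist}
There is $\beta\in H''\otimes J/J^{s+1}$ with $\beta\wedge\beta=0$, and a logarithmic holomorphic map $S:\tX\to1+J/J^{s+1}$, such that
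$$
S(x_0)=1,\qquad S(\ga x)=\ga\,S(x)\,\rho(\ga)^{-1},\qquad\text{where }\ \rho(\ga)=\sum_r\int_\ga\beta^r.
$$
Moreover $\xi(\rho(\ga)-1)=0$ for all $\xi\in H'\subset(J/J^2)^*$.
\end{lemma}

\prf
Apply $(*)$ to smooth functions on $Y$ and the cocycle of Lemma \ref{local}.
This gives an equivariant map $T$ which is locally $T_\Delta g_\Delta$, with $g_\Delta$ smooth on all of $\Delta$.
Then $\al=T^{-1}\db T=g_\Delta^{-1}\db g_\Delta$ is a smooth $(0,1)$-form on $Y$ with values in $J/J^{s+1}$, and $\db\al+\al\wedge\al=0$.
Replacing $T$ by $Tg$, for a smooth map $g:Y\to1+J/J^{s+1}$, replaces $\al$ by $g^{-1}\al g+g^{-1}\db g$.

Suppose that $\al=\beta+\eps$, where $\beta$ is antiholomorphic and $\eps$ has values in $J^k$.
This holds for $k=1$ with $\beta=0$.
Modulo $J^{k+1}$ we have $\db\eps+\beta\wedge\beta\equiv0$.
Antiholomorphic forms on $Y$ are harmonic, so both terms vanish modulo $J^{k+1}$.
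Hence $\eps\equiv\beta_1-\db u$, with $\beta_1$ antiholomorphic and with $\beta_1$ and $u$ taking values in $J^k$.
The choice $g=1+u$ achieves $\al\equiv\beta+\beta_1$ modulo $J^{k+1}$.
After $s$ steps $\al=\beta$ is antiholomorphic, and then $\beta\wedge\beta=0$.
A constant $g$ arranges $T(x_0)=1$.

The form $\beta$ is closed and $\beta\wedge\beta=0$, so its transport $Z$ is a smooth map on the universal covering of $Y$.
On $\tX$ it satisfies $dZ=Z\beta$ and $Z(\ga x)=\rho(\ga)Z(x)$, and $\rho$ is a homomorphism.
Put $S=TZ^{-1}$.
It has the stated transformation law, and $\db S=T\beta Z^{-1}-T\beta Z^{-1}=0$.
Locally $S=T_\Delta\cdot g_\Delta Z^{-1}$.
Each branch of the second factor is smooth on $\Delta$ and holomorphic off $D$, hence holomorphic.
So $S$ is logarithmic.

For $\xi\in H$, the function $\xi(S-1)$ changes under $\ga$ by the constant $\xi(\ga)-\int_\ga\xi(\beta)$.
So its differential lies in $H'$ and represents $\xi-\xi(\beta)$.
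Thus $\xi(\beta)$ is the $H''$-component of $\xi$.
Since $\xi(\rho(\ga)-1)=\int_\ga\xi(\beta)$, the last claim follows.
\qed

(a) Let $f\in L_s$.
Its symbol has values in $\CO(Y)=\C$, so it lies in $Q_s$.
For $a\in J^{s-1}$ the form $d(f|a)$ is invariant and logarithmic, so it lies in $H'$.
Since $f|a(\ga-1)=\int_\ga d(f|a)$, we get $\sigma_s(f)\in Q_s'$.

For the converse, let $A$ act on $A/J^{s+1}$ by $\ga\star b=\ga b\rho(\ga)^{-1}$.
For a linear form $c$ on $A/J^{s+1}$ put $f_c=c\circ S$, so that $(f_c|a)(x)=c(a\star S(x))$.
If $b\in J^k$, then
\begin{equation}\label{star}
(\ga-1)\star b\equiv(\ga-1)b-b(\rho(\ga)-1)\mod J^{k+2}.
\end{equation}
Hence $f_c\in L_r$ whenever $c$ kills $J^{r+1}$.
Now let $c$ extend a given $\tau\in Q_s'$, and let $a=(\ga_1-1)\cdots(\ga_s-1)$.
By \eqref{star}, $a\star S(x)$ is $a$ plus a sum of elements of the spaces $J^{s-1}(\rho(\ga_j)-1)$.
By the last claim of Lemma \ref{twist}, $\tau$ kills these.
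So $\sigma_s(f_c)=\tau$.

(b) Choose a basis $(a_i)$ of $A/J^{s+1}$ adapted to the powers of $J$, with $a_i\in J^{d_i}\smallsetminus J^{d_i+1}$.
Write $S=\sum_if_ia_i$.
By the above, $f_i\in L_{d_i}$.
For $\ph\in L_s(E)$ put $\Phi_x(a)=(\ph|a)(x)$ and $\psi_i(x)=\Phi_x(a_iS(x)^{-1})$.
The $\psi_i$ are logarithmic, $\ph=\sum_if_i\psi_i$, and
$$
\psi_i(\ga x)=\Phi_x\big(a_i\,\rho(\ga)\,S(x)^{-1}\big).
$$
As a function of $\ga$, this is a homotopy invariant iterated integral of forms in $H''$, of length at most $s-d_i$.
So $\psi_i\in M_{s-d_i}(E)$, which proves the formula for $L_s(E)$.

For injectivity it suffices, by passing to symbols, to show that the shuffle product
\begin{equation}\label{shuffle}
\bigoplus_{p+q=s}Q_p'\otimes Q_q''\ \longrightarrow\ Q_s
\end{equation}
is injective.
Write tensors as words in bases of $H'$ and $H''$.
Let $\sum z_q$ be a nonzero element, with $z_q\in Q'_{s-q}\otimes Q''_q$, and let $q$ be maximal with $z_q\ne0$.
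Nonempty words occurring in $Q'_p$ end with a letter from $H'$.
So the only words in the image which end with $q$ letters from $H''$ come from concatenating the two factors of $z_q$.
They add up to $z_q\ne0$.

(c) We have $\ga=S(\ga x_0)\rho(\ga)$.
So every $c\in(A/J^{s+1})^*$ satisfies
$$
c(\ga)=\sum_if_i(\ga x_0)\,c(a_i\rho(\ga)).
$$
The two factors have symbols in $Q'_{d_i}$ and $Q''_{s-d_i}$.
Hence \eqref{shuffle} is also surjective, and (c) follows from (a).
\qed

Let $B_s^{\log}\subset B_s$ be the space of homotopy invariant iterated integrals of length at most $s$ of forms in $H'$, and put $B^{\log}=\bigcup_sB_s^{\log}$.
If $E(Y)=0$, all symbols vanish and $L(E)=0$.
Otherwise we have the following criterion.

\begin{theorem}\label{crit}
Assume $E(Y)\ne0$.
The following are equivalent.
\begin{enumerate}[\rm (a)]
\item $L_s(E)\subset B_s^{\log}\cdot E(Y)$ for all $s$.
\item $L_2(E)\subset B^{\log}\cdot E(Y)$.
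\item The maps $\mu_E$ and $\mu_{\Om_D}$ are injective.
\end{enumerate}
For $E=\CO$, condition {\rm(c)} says that $\mu_{\Om_D}$ is injective.
\end{theorem}

\prf
We first show that, for every bundle $E$,
\begin{equation}\label{one}
\sigma_1(L_1(E))=\big(H'\otimes E(Y)\big)\oplus\ker\mu_E.
\end{equation}
The first summand consists of symbols by Theorem \ref{kahler}(a).
Let $\tau=\sum_j\eta_j\otimes e_j\in H''\otimes E(Y)$ and put $\psi=\sum_je_j\int_{x_0}^x\eta_j$.
The branches of $\psi$ are single-valued near $D$ and smooth across it.
If $\ph\in L_1(E)$ has symbol $\tau$, then $u=\ph-\psi$ is invariant.
So the branches of $\ph$ are single-valued near $D$ too, and they extend holomorphically.
Thus $u$ is smooth on $Y$ and $\db u=-\sum_j\eta_je_j$, which means $\mu_E(\tau)=0$.
Conversely, a smooth solution $u$ of this equation on $Y$ gives an element $\psi+u\in L_1(E)$ with symbol $\tau$.
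This proves \eqref{one}.

Assume (c) and let $\ph\in L_s(E)$.
Applying \eqref{one} to $\ph|a$ for $a\in J^{s-1}$, we find $\sigma_s(\ph)\in Q_s'\otimes E(Y)$.
By Theorem \ref{kahler}(a) and induction, $L_s(E)=L_s\cdot E(Y)$.
In the same way $L_s(\Om_D)=L_s\cdot H'$.
If $f\in L_s$, its symbol is constant, so $df\in L_{s-1}(\Om_D)=L_{s-1}\cdot H'$.
Integration and induction give $L_s\subset B_s^{\log}$.
This proves (a), and (a) implies (b).

Assume (b).
By Lemma \ref{basic}(a), the symbol of an element of $B^{\log}\cdot E(Y)$ is its tensor of highest length.
So for $s\le2$ all symbols of $L_s(E)$ lie in $(H')^{\otimes s}\otimes E(Y)$.
For $s=1$, equation \eqref{one} gives $\ker\mu_E=0$.
Now let $\tau\in\ker\mu_{\Om_D}\subset H''\otimes H'$.
By \eqref{cup} we have $\tau\in Q_2'$, so $\tau$ is the symbol of some $f\in L_2$.
For $0\ne e\in E(Y)$, the section $fe$ has symbol $\tau\otimes e$.
Hence $\tau\in H'\otimes H'$, and so $\tau=0$.
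\qed

The criterion for $E=\CO$ holds if $b_1(Y)=0$, and for complex tori.
If $Y$ is a curve of genus $g$, it holds exactly when $g=0$, or when $g=1$ and $D=\emptyset$.
For a curve with $g\ge1$ and $D=\emptyset$ one has $\dim Q_s''=g^s$ and $\sum\dim(Q_s)t^s=(1-2gt+t^2)^{-1}$, see \cite{Lab}.
The series in Theorem \ref{kahler}(c) is then
$$
\frac{1-gt}{1-2gt+t^2}=1+gt+(2g^2-1)t^2+\cdots,
$$
in agreement with the dimension formula for second order cusp forms of weight two in \cite{DO}.

Finally, we show that the K\"ahler hypothesis cannot be dropped, even if order three is replaced by any other fixed order.

\begin{theorem}
For every $n\ge3$ there is a compact complex manifold on which, in the holomorphic case, $U_s=B_s$ for all $s<n$, but $U_n\not\subset B$.
\end{theorem}

\prf
Let $N$ be the endomorphism of $\C^n$ with $Ne_k=e_{k+1}$ for $k<n$ and $Ne_n=0$.
Put $m=n!$ and $\Lambda=m\Z[i]$.
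For $a\in\Lambda$ let
$$
R(a)=\exp(aN+\bar aN^{n-1})=\exp(aN)(1+\bar aN^{n-1})\ \in\ {\rm GL}_n(\Z[i]).
$$
The group $\Ga=\Z[i]^n\rtimes\Lambda$ acts on $\C\times\C^n$ by $(z,w)\mapsto(z+a,R(a)w+v)$.
The action is free, proper and cocompact.
Let $X$ be the quotient.
Since $w_k|(\ga-1)$ lies in the span of $1,w_1,\dots,w_{k-1}$, we have $w_n\in U_n$.

The coefficients of an invariant holomorphic form $c_0\,dz+\sum_kc_k\,dw_k$ are periodic in $w$, so they depend only on $z$.
The row vector $b(z)=(c_1,\dots,c_n)\exp(zN)$ satisfies $b(z+a)(1+\bar aN^{n-1})=b(z)$.
Thus $b_n=c_n$ is constant, and $b_1(z+a)-b_1(z)=-\bar ac_n$.
So $b_1$ has constant derivative, which forces $c_n=0$.
Hence all elements of $B$ are independent of $w_n$, and $w_n\notin B$.

Now let $f\in U_s$ with $1\le s<n$.
The translations by $(R(m)-1)^{n-1}\Z[i]e_1=m^{n-1}\Z[i]e_n$ lie in the $n$-th term of the lower central series of $\Ga$, hence in $1+J^n$.
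They fix $f$, so $f$ is independent of $w_n$.
The form $dz$ and the first $n-1$ components of $\exp(-zN)\,dw$ are invariant, and they form a coframe in the variables $z,w_1,\dots,w_{n-1}$.
The symbol of $f$ is constant, so the coefficients of $df$ in this coframe lie in $U_{s-1}$.
Induction from $U_0=\C$ gives $f\in B_s$.
\qed

\end{document}
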